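\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathsf A}
\newcommand{\da}{\mathsf{Data}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Schauder-type Estimates for Nonlocal Parabolic Systems:\\
the Exact Role of the Smallness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hu and Nguyen proved scaling-critical Schauder-type estimates, with
H\"older exponent $b\in(0,s)$, for nonlocal parabolic systems of order $s$ whose
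symbol is small in a time-weighted H\"older seminorm. We determine how much of
this smallness is needed. The estimate holds if and only if $b$ exceeds a growth
exponent attached to the symbol. For general symbols, smallness cannot be
dropped in any dimension, order or exponent. As $b\to0$, the optimal smallness
threshold is of order $\sqrt b$ for systems, while for real scalar equations of
any order it does not degenerate.

For the operators $a(t,x)\Lambda^s$, which occur in the Muskat and Peskin
problems, smallness can be dropped exactly when $b\ge s/2$, or when the equation
is scalar and $s\le2$. In all other cases even uniqueness can fail.
\end{abstract}

\section{Introduction}

Many free boundary problems of fluid dynamics reduce to quasilinear parabolic
systems driven by a pseudo-differential operator of order $s>0$. If the data
have only the regularity dictated by scaling, the coefficients of the linearized
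system are smooth at the length scale $t^{1/s}$, but merely bounded as $t\to0$.
Classical Schauder theory (see \cite{DZ} for coefficients measurable in time)
controls the solution on each interval $[\tau,2\tau]$. However, it may lose a
constant factor on each of the infinitely many such intervals near $t=0$.

Chen, Hu and Nguyen \cite{CHN} showed that no loss occurs if the symbol is small
in a scale-invariant H\"older seminorm. In this paper we find out when this
hypothesis can be removed, and how small the symbol has to be when it cannot.

\subsection{Schauder-type estimates for linear parabolic systems}

Let $d,N\ge1$ and $T\in(0,\infty]$. For $\mathbb C^N$-valued $u$ we consider
\begin{equation}\label{eq}
\partial_tu+\A(t,x,D)u=f\quad\text{in }(0,T)\times\R^d,\qquad u|_{t=0}=u_0 .
\end{equation}
For $\sigma>0$, continuous $v$ and $\delta_hv=v-v(\cdot-h)$, put
\[
[v]_\sigma=\sup_{h\ne0}|h|^{-\sigma}\|\delta_h^{\lfloor\sigma\rfloor+1}v\|_\infty,
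\qquad |v|_{\sigma,t}=\|v\|_\infty+t^{\sigma/s}[v]_\sigma .
\]
Thus $[\cdot]_\sigma$ is the $\dot B^\sigma_{\infty,\infty}$ seminorm, which is
the H\"older seminorm if $\sigma\notin\mathbb N$. The setting is as follows.

\step{1. Regularity parameters.} We fix $s,\theta>0$, $0<b<s$ and
$0<\kappa_0<\min\{b,\theta\}$, and we set $\eta=\frac14\min\{s,\theta,1\}$.

\step{2. Forcing terms.} We assume $f\in L^1_{\rm loc}([0,T);C(\R^d))$ and
\[
\da_T(f):=\sup_{0<t<T}t^{1-\frac bs}
\big(t^{\frac{\kappa_0}s}[f(t)]_{\kappa_0}+t^{\frac\theta s}[f(t)]_\theta\big)<\infty .
\]

\step{3. Principal operator.} A measurable $N\times N$ symbol is
\emph{admissible} if, for some $c_0,c_1>0$,
\begin{equation}\label{ell}
\re\A(t,x,\xi)\ge c_0|\xi|^s\,\mathrm{Id},\qquad
|\nabla_\xi^l\A(t,x,\xi)|\le c_1|\xi|^{s-l}\quad(l\le d+2),
\end{equation}
and $\|\A\|_\theta<\infty$, where
\[
\|\A\|_\sigma=\sup_{t,\xi}\max_{l\le d+2}\,
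t^{\sigma/s}|\xi|^{l-s}\,[\nabla_\xi^l\A(t,\cdot,\xi)]_\sigma .
\]
Then also $\|\A\|_\eta<\infty$. We call $\A$ \emph{real} if
$\A(t,x,-\xi)=\overline{\A(t,x,\xi)}$, so that the operator preserves real
functions.

\step{4. Critical norm.} We set
\[
\|u\|_{b,T}=\sup_{0<t<T}\big([u(t)]_b+t^{\frac{s+\theta-b}s}[u(t)]_{s+\theta}\big).
\]
Equations are understood in time-integrated form. We say that $\A$ satisfies the
\emph{Schauder estimate} $(S_b)$ if there is $C$ such that, for every finite
$T'\le T$, every solution on $(0,T')$ with $\|u\|_{b,T'}<\infty$ obeys
\[
\|u\|_{b,T'}\le C\big([u_0]_b+\da_{T'}(f)\big).
\]

The main theorem of \cite{CHN} takes $\theta=m+\kappa_0$ with
$m\in\mathbb N_+$. It gives this estimate when a seminorm $\|\A\|_{B_T}$, which
controls $\|\A\|_\eta+\|\A\|_\theta$, is at most some $\eps_0$. (For integer $b$
it has one version with $\|\nabla^b\cdot\|_\infty$ in place of $[\cdot]_b$, and
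one with a weaker norm on the left. Both are covered below.) The constants
recorded there give a threshold $\eps_0=O(b^2)$ as $b\to0$.

By Lemma \ref{local}, the homogeneous equation has an evolution operator
$U(t,\tau)$ for $0<\tau\le t<T$. Let $b_*(\A)$ be the infimum of those $\beta$
for which
\begin{equation}\label{bstar}
|U(t,\tau)v|_{s+\theta,t}\le C_\beta\,(t/\tau)^{\beta/s}\,|v|_{s+\theta,\tau}
\qquad\text{for all }v\text{ and }0<\tau\le t<T .
\end{equation}
Constants are solutions, so $b_*(\A)\ge0$. Our first result replaces smallness
by a necessary and sufficient condition.

\begin{theorem}\label{crit}
An admissible symbol satisfies $(S_b)$ if and only if $b>b_*(\A)$. In that case,
whenever $[u_0]_b<\infty$, problem \eqref{eq} has exactly one solution with
$\|u\|_{b,T}<\infty$. If moreover $b\in\mathbb N$, then
$\sup_t\|\nabla^bu(t)\|_\infty\le C(\|\nabla^bu_0\|_\infty+\da_T(f))$.
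\end{theorem}

The main work is to estimate $b_*(\A)$ from both sides. An \emph{example of rate}
$\beta>0$ is a pair $(\A,u)$, defined for all $t>0$, with two properties:
\begin{itemize}
\item $\A$ is admissible, has real entries, is even in $\xi$, and
$|\nabla_x^k\nabla_\xi^l\A|\le C_{k,l}\,t^{-k/s}|\xi|^{s-l}$ for all $k,l$;
\item $u\not\equiv0$ is real, $\partial_tu+\A u=0$, and
$|u(t)|_{\sigma,t}\le C_\sigma t^{\beta/s}$ for all $\sigma>0$.
\end{itemize}
Such symbols meet every hypothesis of \cite{CHN} except, possibly, smallness. By
forward uniqueness, $u$ does not vanish on any interval $(0,T)$. So for
$T<\infty$ and $b\le\beta$ it is a nontrivial solution with zero data and
$\|u\|_{b,T}<\infty$. Both $(S_b)$ and uniqueness fail, and $b_*(\A)\ge\beta$.

\begin{theorem}\label{small}
There are $\eps_1,C_1>0$, depending only on $d,N,s,\eta,c_0,c_1$, such that the
following holds for admissible $\A$ with $\|\A\|_\eta\le\eps_1$.
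\begin{enumerate}
\item[(i)] $b_*(\A)\le C_1\|\A\|_\eta^2$.
\item[(ii)] If $N=1$ and $\A$ is real, then $b_*(\A)=0$. In fact
$\|U(t,\tau)v\|_\infty\le C_1\|v\|_\infty$ for all $0<\tau\le t<T$.
\end{enumerate}
The square in (i) is optimal for systems:
\begin{enumerate}
\item[(iii)] If $N\ge2$, then for each small $\eps>0$ there is an example of rate
$s\eps^2$ with $\|\A\|_\sigma\le C_\sigma\eps$ for all $\sigma>0$. The constants
$c_0,c_1,C_\sigma$ do not depend on $\eps$.
\end{enumerate}
\end{theorem}

Thus $(S_b)$ holds if $\|\A\|_\eta\le c\sqrt b$, whatever the size of
$\|\A\|_\theta$. This contains the estimate of \cite{CHN} for small symbols, and
the order $\sqrt b$ cannot be improved for $N\ge2$. For real scalar equations one
threshold serves all $b$, although there is in general no maximum principle.
Some restriction on the symbol is always needed:

\begin{theorem}\label{large}
For all $d,N,s$ and every $\beta>0$ there is an example of rate $\beta$ with a
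scalar symbol. If $d\ge2$, the symbol can be taken homogeneous in $\xi$.
\end{theorem}

\subsection{Application to the operators $a(t,x)\Lambda^s$}

Let $\Lambda=(-\Delta)^{1/2}$. For operators of the form $a(t,x)\Lambda^s$ we
find the whole range in which smallness is superfluous.

\begin{theorem}\label{class}
Consider symbols $\A=a(t,x)|\xi|^s$, where $a$ is a real $N\times N$ matrix.
\begin{enumerate}
\item[(i)] If $\A$ is admissible, then
$b_*(\A)\le\frac s2\cdot\frac{c_1}{c_0+c_1}$. If also $N=1$ and $s\le2$, then
$b_*(\A)=0$.
\item[(ii)] If $N\ge2$ or $s>2$, there are examples of this form, with symmetric
$a$, whose rate is arbitrarily close to $s/2$.
\end{enumerate}
Consequently, $(S_b)$ holds for all admissible symbols of this form if and only
if
\[
b\ge s/2,\qquad\text{or}\qquad N=1\ \text{ and }\ s\le2 .
\]
\end{theorem}

In the positive statements of Theorems \ref{small} and \ref{class}, the constant
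in $(S_b)$ depends only on the fixed parameters, $c_0$, $c_1$ and
$\|\A\|_\theta$. It does not depend on $T$.

\step{The 2D Peskin problem.} In \cite{CHN} the linear estimate is applied with
$s=1$, $b=\frac12$, $N=2$ and a symbol $a(t,x)|\xi|$. This is exactly the
borderline $b=s/2$, so that estimate needs no smallness.

\step{The 2D Muskat equation with surface tension.} Here $s=3$ and $b=N=1$. By
Theorem \ref{class}, a scalar equation $\partial_tu+a(t,x)\Lambda^3u=0$ can have
a nonzero uniformly Lipschitz solution with zero data. So smallness cannot be
removed from the linear estimate used for this problem.

\subsection{Related work and remaining questions}

The paper \cite{CHN} grew out of \cite{CHN0}. Its sequel \cite{CHN2} proves
logarithmic refinements for symbols that are smooth in $x$ uniformly in time.
Symbols independent of $x$ are treated in \cite{Choi}. For differential systems
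in divergence form with measurable coefficients, Auscher, Monniaux and Portal
\cite{AMP}, Zato\'n \cite{Zaton} and Hou \cite{Hou} obtain well-posedness for
rough data from $L^2$ methods, without smallness. The bound $b_*(\A)<s/2$ is a
nonlocal counterpart of their results, and rests on the same principle of
localizing an energy estimate.

Several other ideas are borrowed. Theorem \ref{crit} follows the Bohl--Perron
theory of ordinary differential equations \cite{DK}. In Lemma \ref{local} we
freeze the symbol at the point of evaluation, as in \cite{CHN}. Theorem
\ref{small}(ii) uses Levi's parametrix \cite{EIK}, and (iii) uses a variant of
the imaginary Riesz products of lacunary series \cite{Zygmund}. Reading off the
coefficients from a prescribed solution is a standard device, used for instance
by Miller \cite{Miller} and Mooney \cite{Mooney}. In their examples the solution
moves to small scales, whereas in ours it emerges from them. The scalar example
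in Section \ref{secscalar} uses the lossless transport by many projections known
from the adiabatic theorem and the Zeno effect \cite{Kato,MS}.

We do not determine the best numerical values of $\eps_1$ and $C_1$, nor the
supremum of $b_*(a|\xi|^s)$ when both $N$ and $c_1/c_0$ are prescribed. All our
results are linear. The nonlinear theorems of \cite{CHN} also use smallness for
the nonlinear terms, and we make no claim about that.

\subsection{Organization of the paper}

Section \ref{sec2} proves Theorem \ref{crit} and shows how an energy inequality
bounds $b_*(\A)$. Theorems \ref{small}, \ref{large} and \ref{class} are proved in
Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The Appendix contains the
Schauder theory on a single interval $[\tau,2\tau]$.

\section{Schauder-type estimate}\label{sec2}

\subsection{Notations}

\begin{itemize}
\item \emph{Norms.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and
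inner product of $L^2$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. We put
$\CC^\sigma=B^\sigma_{\infty,\infty}$, and use standard facts on these spaces
freely \cite{Triebel}.

\item \emph{Dyadic blocks.} The operators $\Delta_j$, $j\in\Z$, have radial
multipliers $m_j$ supported in $2^{j-1}\le|\xi|\le2^{j+1}$, with $\sum m_j=1$.
We set $\tilde\Delta_j=\sum_{|l-j|\le2}\Delta_l$. The operator in \eqref{eq} is
$\A v=\sum_j\A(t,x,D)\Delta_jv$. We fix a smooth radial cutoff $\chi$, equal to
$1$ near the origin.

\item \emph{Kernels.} Let $\Gamma_j(z)=2^{jd}\langle2^jz\rangle^{-d-2}$. A
multiplier supported in $|\xi|\simeq2^j$, whose derivatives of order $l\le d+2$
are $O(2^{-jl})$, has kernel $O(\Gamma_j)$. Hence
$\A\tilde\Delta_jv(x)=\int K_j(t,x,z)v(x-z)\,dz$, where for
$\sigma\in\{\eta,\theta\}$
\begin{equation}\label{ker}
|K_j(t,x,z)|\le C2^{js}\Gamma_j(z),\qquad
t^{\sigma/s}[K_j(t,\cdot,z)]_\sigma\le C\|\A\|_\sigma2^{js}\Gamma_j(z).
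\end{equation}
The kernel of $\A\Delta_j$ obeys the same bounds.

\item \emph{Windows.} Fix a real Schwartz function $\psi$ with spectrum in the
unit ball, $\|\psi\|=1$ and $\psi(0)\ne0$. For $R\ge4$ put
$\psi_y=R^{-d/2}\psi((\cdot-y)/R)$. Then $\int\psi_y(x)^2dy=1$.

\item \emph{Scaling.} The constants $c_0,c_1,\|\A\|_\sigma$ are unchanged if
$\A$ is replaced by $\lambda^s\A(\lambda^st,\lambda x,\xi/\lambda)$.
\end{itemize}

\subsection{Proof of Theorem \ref{crit}}

Set $\|v\|_X=\sup_tt^{-b/s}|v(t)|_{s+\theta,t}$ and
$\|F\|_Y=\sup_tt^{1-b/s}|F(t)|_{\theta,t}$. By interpolation,
$\|v\|_{b,T}\le C\|v\|_X$ and $\da_T(F)\le C\|F\|_Y$.

\step{Step 1: Reduction to zero initial data.}
Suppose $[u_0]_b+\da_T(f)\le1$, and let $S_t=\chi(t^{1/s}D)$. The usual mollifier
bounds read
\[
\|h-S_th\|_\infty+|t(\partial_tS_t)h|_{\theta,t}
+t^{\sigma'/s}[S_th]_{\sigma'}+t^{n/s}\|\nabla^nS_th\|_\infty
\le Ct^{\sigma/s}[h]_\sigma\qquad(\sigma'\ge\sigma,\ n>\sigma).
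\]
Put $\Phi(t)=u_0+\int_0^tf$ and $u_1=S_t\Phi$. We apply these bounds to $u_0$
with $\sigma=b$, and to $\int_0^tf$ with $\sigma=\kappa_0$, noting that
$[\int_0^tf]_{\kappa_0}\le Ct^{(b-\kappa_0)/s}$. This gives
$\|u_1\|_{b,T}\le C$ and $\|\Phi-u_1\|_\infty\le Ct^{b/s}$. Using also
\eqref{map}, and the case $h=f(t)$, $\sigma=\theta$, we see that
\[
F:=f-\partial_tu_1-\A u_1=(f-S_tf)-(\partial_tS_t)\Phi-\A u_1
\]
satisfies $\|F\|_Y\le C$.

If $u$ solves \eqref{eq} and $\|u\|_{b,T}<\infty$, then
$\|\A u(t)\|_\infty=O(t^{b/s-1})$ by \eqref{map}. Hence
$v=u-u_1=\Phi-u_1-\int_0^t\A u$ has $\|v\|_X<\infty$, and
\begin{equation}\label{red}
\partial_tv+\A v=F .
\end{equation}
(The weaker norm $\|u\|_{T,*}$ of \cite{CHN} suffices for this.) Conversely,
every solution of \eqref{red} with $\|v\|_X<\infty$ gives a solution $u=u_1+v$
of \eqref{eq}.

\step{Step 2: Sufficiency.}
Let \eqref{bstar} hold with some $\beta<b$. For $n\in\Z$, let $v_n$ vanish for
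$t\le2^n$ and solve \eqref{red} with forcing $F\mathbf 1_{[2^n,2^{n+1})}$. By
Lemma \ref{local} and \eqref{bstar},
\[
|v_n(t)|_{s+\theta,t}\le C\,2^{nb/s}(t/2^n)^{\beta/s}\|F\|_Y\qquad(t\ge2^n).
\]
So $v=\sum v_n$ solves \eqref{red} and $\|v\|_X\le C\|F\|_Y$. The difference of
two solutions with finite $X$-norm is $O((t/\tau)^{\beta/s}\tau^{b/s})$ for all
$\tau<t$, so it vanishes. This proves existence, uniqueness and $(S_b)$. For
integer $b$ we have $\|\nabla^bv\|_\infty\le C\|v\|_X$, and the mollifier bounds
give $\|\nabla^bu_1\|_\infty\le C\|\nabla^bu_0\|_\infty+C$.

\step{Step 3: Necessity.}
Assume $(S_b)$. Let $v$ solve \eqref{red} on a finite interval $(0,T')$, vanish
near $t=0$, and have finite $X$-norm. Then $\|v\|_{b,T'}\le C\|F\|_Y$.
Integrating \eqref{red} in time and using \eqref{map}, we get
$\|v\|_X\le C\|F\|_Y$, with $C$ independent of $T'$.

Let $h(t)=U(t,\tau)h_0$ with $|h_0|_{s+\theta,\tau}=1$, and put
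$n(t)=(\tau/t)^{b/s}|h(t)|_{s+\theta,t}$. By Lemma \ref{local}, $n\le C$ on
$[\tau,2\tau]$. Take $v=\zeta(t/\tau)h$, where $\zeta$ is smooth, vanishes on
$(0,1]$ and equals $1$ on $[2,\infty)$. Its forcing has $Y$-norm at most
$C\tau^{-b/s}$, so $n\le C$ for all $t\ge\tau$. Next take $v=\log_+(t/\tau)h$.
Its forcing is $h/t$ for $t>\tau$, and so $n(t)\log(t/\tau)\le C$. Hence there is
$\Theta>1$, independent of $\tau$ and $h_0$, with $n(\Theta\tau)\le\frac12$.
Iteration gives \eqref{bstar} with $\beta=b-s\log2/\log\Theta<b$. \qed

\subsection{From an energy inequality to the growth exponent}

For $\delta>0$ let $E_t(\varphi)=\|\varphi\|^2+\delta t\|\Lambda^{s/2}\varphi\|^2$.

\begin{proposition}\label{energy}
Let $\A$ be admissible. Suppose there are $\delta,c>0$ and $p\ge0$ such that, for
all $t$ and all Schwartz functions $\varphi$,
\begin{equation}\label{E}
\delta t\|\Lambda^{s/2}\varphi\|^2
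-2t\re(\A\varphi,\varphi+\delta t\Lambda^s\varphi)
+ct^2\|\Lambda^s\varphi\|^2\le pE_t(\varphi).
\end{equation}
Then $b_*(\A)\le sp/2$.
\end{proposition}

\begin{proof}
Fix $q>p$. Let $v$ solve the homogeneous equation on $[\tau,1]$, with
$\tau\le\frac12$ and $|v(\tau)|_{s+\theta,\tau}=1$. By scaling and Lemma
\ref{local}, it suffices to show $|v(1)|_{s+\theta,1}\le C\tau^{-q/2}$. Define
\[
\|h\|_\HH^2=\int_\tau^1t^{1-q}\|h(t)\|^2dt,\qquad
\|h\|_*=\sup_y\|\psi_yh\|_\HH,\qquad
\mathcal N=\|v\|_*+\sup_{j\ge0}2^{js}\|\Delta_jv\|_* .
\]
Note that $\mathcal N<\infty$. The norm $\|\cdot\|_*$ is translation invariant,
so $\|\tilde\Delta_jv\|_*\le C2^{-js}\mathcal N$ for $j\ge0$.

\step{Step 1: Local energy.}
The function $z=\psi_yv$ solves $\partial_tz+\A z=G:=[\A,\psi_y]v$. It is bounded
in $H^{s+\theta/2}$, and $\partial_tz$ is bounded in $L^2$. By \eqref{ker},
$\A:H^{s+\theta/2}\to L^2$ is bounded, so \eqref{E} applies to $z$. Since
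$t\le1$, Young's inequality gives
\[
t\frac d{dt}E_t(z)+c't^2\|z\|_{H^s}^2\le qE_t(z)+Ct^2\|G\|^2 .
\]
For $j\ge0$ we have $\Delta_jz=\Delta_j(\psi_y\tilde\Delta_jv)$. Therefore
$\|\Delta_jz(\tau)\|\le C\min\{1,2^{-js}\tau^{-1}\}$ and $E_\tau(z(\tau))\le C$.
Multiplying by $t^{-1-q}$ and integrating, we obtain
\begin{equation}\label{le}
\sup_tt^{-q}E_t(z)+\|\langle D\rangle^sz\|_\HH^2\le C\tau^{-q}+C\|G\|_\HH^2 ,
\end{equation}
with $C$ independent of $R$.

\step{Step 2: Commutators.}
We have $\|(\psi_y(\cdot+\zeta)-\psi_y)h\|_\HH\le C\min\{1,|\zeta|/R\}\|h\|_*$.
For $|\zeta|\ge R$ this is clear. For $|\zeta|\le R$ it holds because
$R^{-d/2}\langle(\cdot-y)/R\rangle^{-d-1}$ is dominated by a summable combination
of translates of $|\psi_y|$. By Minkowski's inequality, an operator $B$ with
kernel $O(\Gamma_j)$ thus satisfies
\[
\|[B,\psi_y]h\|_\HH\le C\min\{1,2^{-j}/R\}\|h\|_* .
\]
Write $G=\sum_j[\A\Delta_j,\psi_y]v$. In the terms with $j\ge0$ we may replace
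$v$ by $\tilde\Delta_jv$. Hence
\[
\|G\|_\HH\le C\mathcal N\sum_j\min\{2^{js},1\}\min\{1,2^{-j}/R\}
=o(1)\,\mathcal N\qquad(R\to\infty).
\]
Likewise, $\psi_y\Delta_jv=\Delta_jz-[\Delta_j,\psi_y]\tilde\Delta_jv$ gives
$\mathcal N\le C\sup_y\|\langle D\rangle^sz\|_\HH+C\mathcal N/R$. For a fixed
large $R$, the last term of \eqref{le} is absorbed after taking the supremum in
$y$. So $\|\psi_yv(t)\|\le C\tau^{-q/2}$ for all $y$ and $t\in[\frac12,1]$, and
\eqref{int} completes the proof.
\end{proof}

\section{Small symbols}\label{sec3}

In the first two subsections, $\eps=\|\A\|_\eta$.

\subsection{Proof of Theorem \ref{small}(i)}

We verify \eqref{E} with $p=C\eps^2$. By scaling we may take $t=1$.

\step{Step 1: G\aa rding's inequality on one block.}
If $h$ has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$, then
\begin{equation}\label{gard}
\re(\A h,h)\ge(c\,2^{js}-C\eps2^{j(s-\eta)})\|h\|^2 .
\end{equation}
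To prove this, dilate to $j=0$, which replaces $\eps$ by $\eps'=\eps2^{-j\eta}$.
Omitting the time variable, we have
\[
\psi_y(x)\A h(x)-\A(y,D)(\psi_yh)(x)
=\int\big[\psi_y(x)K_0(x,z)-\psi_y(x-z)K_0(y,z)\big]h(x-z)\,dz .
\]
By \eqref{ker}, the bracket has $L^2(dy)$ norm at most
$C(\eps'R^\eta+|z|/R)\Gamma_0(z)$. So the left side has $L^2(dx\,dy)$ norm at
most $C(\eps'R^\eta+R^{-1})\|h\|$. Moreover,
$(\A h,h)=\int(\psi_y\A h,\psi_yh)\,dy$, and
$\re(\A(y,D)\psi_yh,\psi_yh)\ge4^{-s}c_0\|\psi_yh\|^2$. A fixed large $R$ gives
\eqref{gard}.

\step{Step 2: Summation.}
Let $0<\delta\le1$ and $M=1+\delta\Lambda^s$. Let $Q_j$ be self-adjoint smooth
dyadic blocks with $\sum Q_j^2=1$, and put
\[
h_j=M^{1/2}Q_j\varphi,\qquad R_j=M^{-1/2}Q_j,\qquad
\mathcal D^2=\|\Lambda^{s/2}\varphi\|^2+\|\Lambda^s\varphi\|^2 .
\]
Then $\varphi=\sum R_jh_j$ and $R_jM\varphi=h_j$, so
\[
(\A\varphi,M\varphi)=\sum_j(\A h_j,h_j)+\sum_j([\A,R_j]h_j,M\varphi).
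\]
For a function $a(x)$, the commutator $[a,R_j]$ has $L^2$ operator norm at most
$C[a]_\eta2^{-j\eta}(1+\delta2^{js})^{-1/2}$. Take $a=K_j(\cdot,z)$ and integrate
in $z$. This gives $\|[\A,R_j]h_j\|\le C\eps2^{j(s-\eta)}\|Q_j\varphi\|$. Also
$\|h_j\|^2\le\|Q_j\varphi\|\|M\varphi\|$. Since $0<\eta<s/2$, we have
$\sum_j2^{j(s-\eta)}\|Q_j\varphi\|\le C\mathcal D$. With \eqref{gard} we conclude
that
\[
\re(\A\varphi,M\varphi)\ge
c\big(\|\Lambda^{s/2}\varphi\|^2+\delta\|\Lambda^s\varphi\|^2\big)
-C\eps\mathcal D(\|\varphi\|+\mathcal D),
\]
where $c,C$ do not depend on $\delta$. Take $\delta=\min\{c,1\}$. For small
$\eps$, Young's inequality bounds the sum of the first two terms of \eqref{E} by
$-\frac12c\delta\mathcal D^2+C\eps^2\|\varphi\|^2$. Proposition \ref{energy} now
applies. \qed

\subsection{Proof of Theorem \ref{small}(ii)}

The equation need not preserve positivity. We show that it preserves a cone of
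functions that are positive on average. By \eqref{int}, only the $L^\infty$ bound
has to be proved, and we may take the data real. Mollifying $\A$ in $x$ preserves
all hypotheses. If $\A$ and the data are mollified, the solutions converge
uniformly on compact time intervals, by Lemmas \ref{ops} and \ref{local} with
$\theta/2$ in place of $\theta$. So we assume that $\A$ and the data are smooth
in $x$, with bounded derivatives on compact time intervals.

\step{Step 1: The parametrix.}
Let $\nu=\frac12\min\{s,1\}$ and
$\gamma_r(x)=r^{-d/s}\langle r^{-1/s}x\rangle^{-d-\nu}$. Then
$\gamma_r*\gamma_{r'}\le C\gamma_{r+r'}$. Fix $\tau\le\frac12$, let
$\tau\le t'<t\le1$, and put $r=t-t'$. Below, $C_\tau$ may depend on $\tau$ but
$C$ does not. Let $G_y$ be the convolution kernel of
\[
\mathsf E_y(\xi)=\exp\Big(-\int_{t'}^t\A(\sigma,y,\xi)\,d\sigma\Big).
\]
It is real and has integral $1$. Summing the dyadic kernel bounds shows that a
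multiplier with derivatives $O(|\xi|^{2\nu-l}e^{-c|\xi|^s})$, $l\le d+2$, has
kernel $O(\langle z\rangle^{-d-2\nu})$. After rescaling to $r=1$, we apply this
to $\mathsf E_y-\chi$, $\xi\mathsf E_y$, $\mathsf E_y-\mathsf E_{y'}$ and
$(\A(t,x,\xi)-\A(t,y,\xi))\mathsf E_y$. Since $\eta\le\nu$, we get
\begin{gather}
|G_y|+r^{1/s}|\nabla G_y|\le C\gamma_r,\qquad
|G_y-G_{y'}|\le C_\tau\eps|y-y'|^\eta\gamma_r,\label{G}\\
\big|[(\A(t,x,D)-\A(t,y,D))G_y](x-y)\big|
\le C_\tau\eps\,r^{\eta/s-1}\gamma_r(x-y).\label{Psi}
\end{gather}
Let $Z(t,t')$ be the operator with kernel $G_y(x-y)$. Then
$\Psi(t,t')=(\partial_t+\A)Z(t,t')$ has the kernel estimated in \eqref{Psi}.
Substituting $y=x-z$ and differentiating, we see that $Z$ and $r^{1-\eta/s}\Psi$
are bounded on each $C_b^n$. Also $Z(t,t')h\to h$ as $t\downarrow t'$ for smooth
$h$. Duhamel's formula reads
\[
U(t,t')=Z(t,t')-\int_{t'}^tU(t,\sigma)\Psi(\sigma,t')\,d\sigma .
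\]
We iterate this Volterra equation. The remainder tends to zero on $C^n_b$ for
large $n$. By \eqref{G} and \eqref{Psi}, the term with $k$ factors $\Psi$ has
kernel at most $C(C_\tau\eps)^k\gamma_r(x-y)$. So, if $\eps$ is small in terms of
$\tau$, then $U(t,t')$ has a real kernel $P$ with
\begin{equation}\label{P}
|P(x,y)-G_y(x-y)|\le C_\tau\eps\,\gamma_r(x-y).
\end{equation}

\step{Step 2: An invariant cone.}
Let $\rho_\ell=c\,\ell^{-d}\langle\cdot/\ell\rangle^{-d-\nu/2}$ have integral
$1$, and define
\[
\mathcal P_\ell=\{w\text{ real and bounded}:\ \rho_\ell*w\ge\delta\,\rho_\ell*|w|\}.
\]
We choose $\delta$, $R$, $\tau$ and $\eps_1$, in this order, so that
$U=U(1,\tau)$ maps $\mathcal P_\ell$ into $\mathcal P_R$, where
$\ell=R\tau^{1/s}$. Let $w\in\mathcal P_\ell$, let $\rho$ be any translate of
$\rho_R$, and put
\[
\mu(y)=\int\rho(x)\big(1-\delta\operatorname{sgn}Uw(x)\big)P(x,y)\,dx .
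\]
Then $\int\rho\,(Uw-\delta|Uw|)=\int\mu w$, and we must show that this is
nonnegative.

We have $\rho_R*\rho\le C\rho$ and, uniformly in $y$,
\[
\int\gamma_1(z)|\rho(y+z)-\rho(y)|\,dz\le o(1)\rho(y)\qquad(R\to\infty).
\]
Indeed, $|\rho(y+z)-\rho(y)|\le C|z|R^{-1}\rho(y)$ for $|z|\le R$, while
$\gamma_1(z)\le CR^{-\nu}\rho_R(z)$ for $|z|>R$. So \eqref{G} and \eqref{P} give
$|\mu-\rho|\le(C\delta+o(1)+C_\tau\eps)\rho$. Fix $\delta<1$ small and $R$ large.
Then $\frac12\rho\le\mu\le\frac32\rho$, once $C_\tau\eps$ is small.

For $|y-y'|\le r_0\le1$, the same bounds give
$|\mu(y)-\mu(y')|\le(Cr_0+C_\tau\eps)\rho(y)$. For $|z|>r_0$ we have
$\rho_\ell(z)\le C_{r_0,R}\,\ell^{\nu/2}\rho_R(z)$. Hence
\[
|\rho_\ell*\mu-\mu|\le\big(Cr_0+C_{r_0,R}\,\ell^{\nu/2}+C_\tau\eps\big)\rho
\le\tfrac\delta4\rho,
\]
if we take $r_0$, then $\tau$, then $\eps_1$ small. In particular
$\rho_\ell*\mu\ge\frac14\rho$. Therefore
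\[
\int\mu w=\int\mu\,(\rho_\ell*w)+\int(\mu-\rho_\ell*\mu)w
\ge\delta\int(\rho_\ell*\mu)|w|-\frac\delta4\int\rho|w|\ge0 .
\]

\step{Step 3: Iteration.}
Let $v$ be a solution with $\|v(t_0)\|_\infty=1$. Put $t_n=t_0\tau^{-n}$ and
$\ell_n=Rt_n^{1/s}$. The solutions $1\pm v$ are nonnegative at time $t_0$. By
Step 2 and scaling, $1\pm v(t_n)\in\mathcal P_{\ell_n}$ for all $n$. Adding the
two inequalities gives $\rho_{\ell_n}*|v(t_n)|\le1/\delta$. By \eqref{G} and
\eqref{P}, it follows that $\|v(t_{n+1})\|_\infty\le C$. The same bounds give
$\|v(t)\|_\infty\le C\|v(t_n)\|_\infty$ for $t_n\le t\le t_{n+1}$. \qed

\subsection{Proof of Theorem \ref{small}(iii)}

It suffices to treat $N=2$, and we identify $\R^2$ with $\mathbb C$. Put
\[
\phi(t,x)=\sum_{j\in\Z}\big(e^{-2^{js}t}\cos(2^jx_1)-e^{-2^{js}}\big),
\qquad u=t^{\eps^2}e^{i\eps\phi}.
\]
Then $\partial_t\phi+\Lambda^s\phi=0$ and $\phi(2^st,2x)=\phi(t,x)-1$. So
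$u(2^st,2x)$ is a constant multiple of $u(t,x)$. It is therefore enough to
construct $\A$ for $1\le t<2^s$ and to extend it by scaling.

For such $t$, all $x$-derivatives of $\phi$ of positive order are bounded, and
$|\phi(x+z)-\phi(x)|\le C\log(2+|z|)$. So the function
\[
g(x,z)=e^{i\eps(\phi(x+z)-\phi(x))}-1-i\eps(\phi(x+z)-\phi(x))
\]
and each of its derivatives are $O(\eps^2\log^2(2+|z|))$. For
$B\in\{\Lambda^s,\Delta_0,\Delta_1\}$ it follows that
\[
u^{-1}Bu(x)=i\eps B\phi(x)+[Bg(x,\cdot)](0)=i\eps B\phi(x)+O(\eps^2).
\]
Here and below, the $O$ terms are bounded together with each $x$-derivative.
Thus
\[
h:=\partial_tu+\Lambda^su=O(\eps^2)u,\qquad
\Delta_ju=i\eps u\big(e^{-2^{js}t}\cos(2^jx_1)+O(\eps)\big)\quad(j=0,1).
\]
The functions $\cos x_1$ and $\cos2x_1$ have no common zero. Hence, for small
$\eps$,
\[
e_j=-\frac{h\,\overline{\Delta_ju}}{|\Delta_0u|^2+|\Delta_1u|^2}=O(\eps).
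\]
The symbol $\A=|\xi|^s+e_0m_0(\xi)+e_1m_1(\xi)$ satisfies $\partial_tu+\A u=0$.
Viewed as a real $2\times2$ matrix, it has all the required properties. \qed

\section{Large symbols}\label{sec4}

\begin{proof}[Proof of Theorem \ref{large}]
We may take $N=1$. Among five points of a circle, two lie within angle $2\pi/5$.
So if $\Xi$ is the set of the ten differences $n_i-n_k$, $i<k$, of five points of
$\R^d$, then
\begin{equation}\label{pigeon}
\max_{\xi\in\Xi}\cos(\xi\cdot x)\ge\cos(2\pi/5)>0\qquad\text{for all }x.
\end{equation}
Choose four such sets $\Xi_0^\pm,\Xi_1^\pm$, and put
$\Xi_{j+2}^\pm=4\Xi_j^\pm$ for $j\in\Z$. Index their elements as $\xi_\alpha$,
and call $j$ the generation of $\alpha$. For a generic choice of points, the
forty vectors in any two consecutive generations are nonzero and have distinct
moduli. If $d\ge2$, they are also pairwise nonparallel.

Hence there are even functions $\omega_\alpha\ge0$, smooth on $\R^d\setminus0$,
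with $\omega_\alpha(\xi_\alpha)=1$ and $\omega_\alpha(\xi_{\alpha'})=0$ whenever
$\alpha'\ne\alpha$ lies in the same or an adjacent generation. We take them
homogeneous of degree $0$ if $d\ge2$, and compactly supported in
$\R\setminus0$ if $d=1$. We also take them compatible with the dilation by $4$.

Let $0\le Y\in C_c^\infty((2^{-s},2^s))$ equal $1$ on $[2^{-s/2},2^{s/2}]$. Define
\[
p_\alpha=\pm t^{\beta/s}Y(2^{js}t)\cos(\xi_\alpha\cdot x)
\quad(\xi_\alpha\in\Xi_j^\pm),\qquad u=\sum_\alpha p_\alpha .
\]
At each time, at most two consecutive generations are present. Put
\[
q_\alpha=t^{1-\beta/s}|\xi_\alpha|^sp_\alpha,\qquad
h=-t^{1-\beta/s}(\partial_tu+\Lambda^su).
\]
Their $x$-derivatives of order $k\ge0$ are $O(t^{-k/s})$. By \eqref{pigeon},
$\max_\alpha q_\alpha\ge c$ and $\min_\alpha q_\alpha\le-c$ at every point. Let
$\zeta$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Then
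$Q_\pm=\sum_\alpha|q_\alpha|\zeta(\pm q_\alpha)$ are bounded below by a positive
constant. With $H=\sup|h|$, set
\[
e_\alpha=(H+h)\frac{\zeta(q_\alpha)}{Q_+}+H\frac{\zeta(-q_\alpha)}{Q_-}\ge0,
\qquad
\A=|\xi|^s\Big(1+\sum_\alpha e_\alpha(t,x)\,\omega_\alpha(\xi)\Big).
\]
We have $e_\alpha=0$ when $Y(2^{js}t)=0$, and $\sum e_\alpha q_\alpha=h$.
Therefore $\A u=\Lambda^su+t^{\beta/s-1}h=-\partial_tu$, and $(\A,u)$ is an
example of rate $\beta$.
\end{proof}

\section{The operators $a(t,x)\Lambda^s$}\label{sec5}

\subsection{Proof of Theorem \ref{class}(i)}

Let $\frac{c_1}{c_0+c_1}<p<1$ and $\delta=2c_1/(1-p)$. Put
$W=t\|\Lambda^s\varphi\|$, so that $t\|\Lambda^{s/2}\varphi\|^2\le W\|\varphi\|$.
We have $\re(\A\varphi,\Lambda^s\varphi)\ge c_0\|\Lambda^s\varphi\|^2$ and
$\|\A\varphi\|\le c_1\|\Lambda^s\varphi\|$. Hence the left side of \eqref{E}
minus the right side is at most
\[
4c_1W\|\varphi\|-p\|\varphi\|^2-(2\delta c_0-c)W^2 .
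\]
Since $2\delta c_0p>4c_1^2$, this is nonpositive for small $c>0$. Proposition
\ref{energy} gives the first claim.

Now let $N=1$ and $s\le2$, and let $v$ be a real solution on $[\tau,t_1]$. Take a
smooth $\omega\ge0$ with $\omega(0)=0$ and $\omega=3\sup|v|$ outside the unit
ball. Then $w=v-\omega((\cdot-y)/R)$ attains its spatial maximum $M(t)$ at some
$x_t\in\overline B(y,R)$, and $\Lambda^sw(t,x_t)\ge0$ because $s\le2$. The map
$t\mapsto w(t)\in C(\overline B(y,R))$ is the integral of a bounded measurable
function. So $M$ is Lipschitz and, for almost every $t$,
\[
M'(t)=\partial_tv(t,x_t)=-a\Lambda^sv(t,x_t)\le CR^{-s}.
\]
Letting $R\to\infty$ gives $v(t,y)\le\sup v(\tau)$. The same holds for $-v$, so
$b_*(\A)=0$ by \eqref{int}. \qed

\subsection{Reformulation of Theorem \ref{class}(ii)}

Our examples depend on $x_1$ only, so we take $d=1$. Let $H$ be the Hilbert space
of $\R^N$-valued functions with $v(x+\pi)=-v(x)$ and inner product
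\[
(v,w)_H=\frac1\pi\int_0^{2\pi}\Lambda^{s/2}v\cdot\Lambda^{s/2}w\,dx .
\]
Consider equations $\partial_tv+a\Lambda^sv=0$ on compact time intervals, with
$a$ smooth, $\pi$-periodic in $x$, symmetric and positive definite. Their
evolution operators extend to contractions of $H$, since
$\frac d{dt}\|v\|_H^2=-\frac2\pi\int a\Lambda^sv\cdot\Lambda^sv$. Let
$\mathcal E$ be the set of finite products of such operators. For an odd integer
$L\ge3$ and an orthogonal matrix $Q$, the map $Jv=L^{-s/2}Qv(L\,\cdot)$ is an
isometry of $H$.

\begin{lemma}\label{selfsim}
Let $\TT\in\mathcal E$ and $\TT Jh=\lambda h$, where $h\ne0$ is smooth and
$\lambda>L^{-s/2}$. Then there is an example of rate
$\beta=s/2+\log\lambda/\log L$ with $\A=a|\xi|^s$ and $a$ symmetric.
\end{lemma}

\begin{proof}
After a time translation, $\TT$ is the evolution over an interval $[t_1,L^st_1]$,
with a coefficient $a$ that is piecewise smooth in $t$. Let $u$ be the solution
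with $u(t_1)=Jh$. Extend $a$ and $u$ to all $t>0$ by
\[
a(L^st,Lx)=Q^{-1}a(t,x)Q,\qquad u(L^st,Lx)=\lambda L^{s/2}Q^{-1}u(t,x).
\]
At $t=t_1$ both sides of the second relation equal $\lambda h(Lx)$. So $u$ is a
solution for all $t>0$. The required bounds follow by scaling.
\end{proof}

We use one fact from perturbation theory.

\smallskip
\noindent(P) \emph{Let $M_0$ be a rank-one contraction of a real Hilbert space
with eigenvalue $\lambda_0\ge\frac14$. If $0<\eps\le\frac18$ and
$\|M-M_0\|\le\eps/10$, then $M$ has a real eigenvalue within $\eps$ of
$\lambda_0$.}

\smallskip
\noindent Indeed, $(z-M_0)^{-1}=z^{-1}+z^{-1}(z-\lambda_0)^{-1}M_0$ has norm at
most $9/\eps$ on the circle $|z-\lambda_0|=\eps$. So the Riesz projection of $M$
for this circle has rank one.

\subsection{Proof of Theorem \ref{class}(ii) for systems}

It suffices to take $N=2$. We work with odd functions in $H$ and coefficients
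that are even in $x$. Let $Q$ swap the two components, and let $e=(0,\sin x)$.
Then $\|e\|_H=1$ and $Je=(L^{-s/2}\sin Lx,0)$.

\step{Step 1: Transfer from frequency $L$ to frequency $1$.}
Let
\[
W=\sin x\,(4\sin^2Lx-1)=\sin x-\sin(2L+1)x+\sin(2L-1)x .
\]
With $\sigma_\pm=(2L\pm1)^{-s}$, we have $\Lambda^{-s}W=r(x)\sin x$, where
\[
r=1-(\sigma_++\sigma_-)\cos2Lx+(\sigma_--\sigma_+)\cos x\,\frac{\sin2Lx}{\sin x}
=1+O(L^{-s}).
\]
Take $L$ so large that $\frac12\le r\le\frac32$. For $0<\tau\le t\le\frac13$
define
\[
v=\big(\sqrt{1-7t^2}\,L^{-s/2}\sin Lx,\ t\,r\sin x\big),\qquad
z=-\frac{\partial_tv}{\sin x},\qquad w=\frac{\Lambda^sv}{\sin x}.
\]
The functions $z$ and $w$ are smooth, even and $\pi$-periodic. Moreover,
\[
-\partial_tv\cdot\Lambda^sv
=t\big(7\sin^2Lx-4r\sin^2x\sin^2Lx+r\sin^2x\big)\ge\tfrac t2\sin^2x ,
\]
so $z\cdot w\ge\tau/2$. Hence
\[
a=\frac{z\otimes z}{z\cdot w}+\mathrm{Id}-\frac{w\otimes w}{|w|^2}
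\]
is smooth, symmetric and positive definite, and $aw=z$. This gives
$\TT_1\in\mathcal E$ with $\TT_1v(\tau)=v(\frac13)$. Now
$(v(\frac13),e)_H=\frac13$, and $v(\tau)\to Je$ as $\tau\to0$. Since $\TT_1$ is a
contraction, we get $(\TT_1Je,e)_H\ge\frac14$ for small $\tau$.

\step{Step 2: An eigenfunction.}
Let $\TT_2=\exp(-t_0\operatorname{diag}(2,1)\Lambda^s)$. On odd functions,
$\exp(t_0)\TT_2$ converges in norm, as $t_0\to\infty$, to the orthogonal
projection $\Pi$ onto $e$. Apply (P) to $M_0=\Pi\TT_1J$ and
$M=\exp(t_0)\TT_2\TT_1J$. For some $t_0$ \emph{independent of $L$}, the operator
$\TT_2\TT_1J$ has an eigenvalue $\lambda\ge\frac18\exp(-t_0)$. The eigenfunction
lies in the range of $\TT_2$, so it is smooth. As $L\to\infty$, the rate in Lemma
\ref{selfsim} tends to $s/2$. \qed

\subsection{Proof of Theorem \ref{class}(ii) for scalar equations}\label{secscalar}

Let $N=1$ and $s>2$, and take $L=3$, $Q=1$. The strong closure
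$\overline{\mathcal E}$ of $\mathcal E$ is closed under products, because its
elements are contractions. Put
\[
g(x)=\sum_{n\ge1\text{ odd}}n^{-s}\cos nx,\qquad g_y=g(\cdot-y).
\]
Then $(v,g_y)_H=v(y)$. Since $s>2$, the even function $g$ is $C^1$. Therefore
\begin{equation}\label{zeno}
\|g_y-g_{y'}\|_H^2=2g(0)-2g(y-y')=o(|y-y'|).
\end{equation}
Let $X=\{x_i\}$ be a finite set of \emph{knots}, distinct modulo $\pi$. The
$g_{x_i}$ are linearly independent. Let $V_X$ be their span and $P_X$ the
orthogonal projection onto it.

\step{Step 1: $P_X\in\overline{\mathcal E}$.}
For $r>0$ let $a_r=r^2+\prod_i\sin^2(x-x_i)$ and $B=a_r\Lambda^s$. This operator
is positive and self-adjoint on $H$, with
\[
(Bv,v)_H=\frac1\pi\int_0^{2\pi}a_r|\Lambda^sv|^2,\qquad
(B^{-1}v,v)_H=\frac1\pi\int_0^{2\pi}\frac{v^2}{a_r}.
\]
We claim that $e^{-tB}\to P_X$ strongly as $r\to0$, where $t=r^{-1/2}$. Smooth
functions vanishing on $X$ are dense in $V_X^\perp$. For such $v$,
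\[
\|e^{-tB}v\|_H^2\le t^{-1}(B^{-1}v,v)_H\le C_v\,t^{-1}\to0 .
\]
Next let $v_r$ be the mollification of $g_{x_i}$ at scale $r$. Then
$\Lambda^sv_r$ is $O(1/r)$ and is supported within distance $r$ of $x_i+\pi\Z$,
where $a_r=O(r^2)$. So
\[
\|v_r-e^{-tB}v_r\|_H^2\le t(Bv_r,v_r)_H\le Ctr\to0 .
\]
As $v_r\to g_{x_i}$ in $H$, the claim follows.

\step{Step 2: Moving one knot loses no energy.}
Move one knot from $y$ to $y'$ along a segment that avoids the other knots modulo
$\pi$, and call the new set $X'$. Let $W$ be the span of the $g_{x_i}$ for the
fixed knots, and let $\nu(\zeta)$ be the unit vector along $(1-P_W)g_\zeta$.
Divide the segment into $n$ equal parts by $y=y_0,\dots,y_n=y'$. The product of
the corresponding projections is
\[
v\mapsto P_Wv+\Big(\prod_{l=1}^n(\nu(y_l),\nu(y_{l-1}))_H\Big)(v,\nu(y))_H\,\nu(y').
\]
By \eqref{zeno}, each factor is $1-o(1/n)$ uniformly in $l$, so the product tends
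to $1$. The limit operator lies in $\overline{\mathcal E}$. It maps $V_X$
isometrically onto $V_{X'}$, fixes $W$, and depends continuously on the knots.
The reverse move gives the inverse isometry.

\step{Step 3: Loops of three knots give all rotations.}
Let $X=\{x_1,x_2,x_3\}$, and let $(y_1,y_2)$ be near $(x_1,x_2)$. Let $T_{12}$ be
the isometry obtained by moving first $x_1$ to $y_1$ and then $x_2$ to $y_2$. Let
$T_{21}$ be obtained in the other order. Then $T_{21}^{-1}T_{12}$ is an isometry
of the three-dimensional space $V_X$ that fixes $g_{x_3}$. It is continuous in
$(y_1,y_2)$ and equals the identity at $(x_1,x_2)$. So it is a rotation about
$g_{x_3}$.

We claim that it is not always the identity. Suppose it is. For $i=1,2$, let
$p_i(y_i)\in V_X$ be the vector sent to $g_{y_i}$ by the single move
$x_i\to y_i$. Then $T_{12}p_1(y_1)=g_{y_1}$ and $T_{21}p_2(y_2)=g_{y_2}$. Since
$T_{12}=T_{21}$,
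\[
g(y_1-y_2)=(p_1(y_1),p_2(y_2))_H .
\]
So the translates $g(\cdot-y_2)$ span a space of dimension at most three near
$x_1$. The function $g$ is real-analytic outside $\pi\Z$, because
\[
g(x)=\frac1{\Gamma(s)}\re\int_0^\infty\frac{t^{s-1}e^{ix-t}}{1-e^{2ix-2t}}\,dt .
\]
Differentiating in $y_2$, we find a polynomial $\mathsf q\ne0$ of degree at most
$3$ with $\mathsf q(\partial)g=0$ near $x_1-x_2$. By analyticity and
antiperiodicity, the distribution $\mathsf q(\partial)g$ is supported in $\pi\Z$.
Hence $\mathsf q(in)|n|^{-s}$ agrees with a polynomial in $n$ on the odd
integers. It is $o(|n|)$, so it is a nonzero constant. Thus $|n|^s$ agrees with a
polynomial of degree at most $3$ on all odd integers. This is impossible for
$s>2$, and the claim is proved.

The angles of these rotations therefore fill an interval of positive length. By
composition, every rotation of $V_X$ about $g_{x_3}$ is the restriction of an
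element of $\overline{\mathcal E}$. The same holds for rotations about
$g_{x_1}$. Together they generate $SO(V_X)$.

\step{Step 4: Conclusion.}
Take $X=\{0,\pi/3,2\pi/3\}$ and $e=g/\|g\|_H\in V_X$. Since
\[
g_0-g_{\pi/3}+g_{2\pi/3}=3^{1-s}g(3\,\cdot),
\]
the unit vector $Je$ also lies in $V_X$. By Step 3 there is
$\mathcal R\in\overline{\mathcal E}$ with $\mathcal RJe=e$. Choose
$\TT_n\in\mathcal E$ converging strongly to $P_{\{0\}}\mathcal R$, and let
$K=\exp(-\tau\Lambda^s)$. Since $K$ is compact,
\[
K\TT_nJK\to M_0:=KP_{\{0\}}\mathcal RJK\qquad\text{in norm.}
\]
The rank-one contraction $M_0$ has the eigenvalue $(\mathcal RJK^2e,e)_H$, which
tends to $1$ as $\tau\to0$. By (P), for small $\tau$ and then large $n$, we have
$K\TT_nJKh=\lambda h$ with $h\ne0$ and $\lambda$ as close to $1$ as we wish. Then
$Kh$ is a smooth eigenfunction of $K^2\TT_nJ$ with the same eigenvalue, and
$K^2\TT_n\in\mathcal E$. Lemma \ref{selfsim} completes the proof. \qed

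\section{Appendix}

We record the Schauder theory on one dyadic time interval. The constants depend
on $c_0$, $c_1$ and $\|\A\|_\theta$, and no smallness is used.

\begin{lemma}\label{ops}
Let $\A$ be admissible. For $0<\sigma<s$,
\begin{equation}\label{map}
t\,|\A v|_{\theta,t}\le C\big(t^{\sigma/s}[v]_\sigma+t^{(s+\theta)/s}[v]_{s+\theta}\big).
\end{equation}
For $1\le t\le2$ and $j\ge0$,
\begin{equation}\label{comm}
\|[\Delta_j,\A]v\|_\infty\le C2^{-j\theta}\|v\|_{\CC^{s+\theta-\eta}} .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $1\le t\le2$. Put $v_l=\Delta_lv$, so that
$\A v=\sum_l\int K_l(t,\cdot,z)v_l(\cdot-z)\,dz$. For a function $a(x)$ we have
$\|[\Delta_j,a]h\|_\infty\le C2^{-j\eta}[a]_\eta\|h\|_\infty$. If
$h=v_l(\cdot-z)$ and $|l-j|\ge3$, then $\Delta_jh=0$, and $\Delta_j(ah)$ involves
only frequencies of $a$ of size at least $2^{\max\{j,l\}-2}$. Using \eqref{ker}
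and integrating in $z$, we get
\[
\|[\Delta_j,\A]v\|_\infty\le
C\sum_{|l-j|\le2}2^{ls-j\eta}\|v_l\|_\infty
+C\sum_{|l-j|\ge3}2^{ls-\theta\max\{j,l\}}\|v_l\|_\infty .
\]
This gives \eqref{comm}. Together with $\|\A v_l\|_\infty\le C2^{ls}\|v_l\|_\infty$,
it also gives \eqref{map}.
\end{proof}

\begin{lemma}\label{local}
Let $\A$ be admissible and $I=[\tau,2\tau]\cap(0,T)$. For
$v(\tau)\in\CC^{s+\theta}$ and $F\in L^\infty(I;\CC^\theta)$, the equation
$\partial_tv+\A v=F$ has a unique solution in $L^\infty(I;\CC^{s+\theta})$, and
\begin{equation}\label{loc}
\sup_I|v|_{s+\theta,\tau}\le
C\big(|v(\tau)|_{s+\theta,\tau}+\tau\sup_I|F|_{\theta,\tau}\big).
\end{equation}
If $F=0$ and $2\tau<T$, then
\begin{equation}\label{int}
|v(2\tau)|_{s+\theta,\tau}\le
C\tau^{-\frac d{2s}}\sup_{t\in I,\ y\in\R^d}\|v(t)\|_{L^2(B(y,\tau^{1/s}))} .
\end{equation}
\end{lemma}

\begin{proof}
Scale to $\tau=1$. For fixed $y$, let $\mathsf E_y(t,t',\xi)$ be the propagator
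of the ordinary differential system $\dot z=-\A(t,y,\xi)z$. By \eqref{ell},
Duhamel's formula and induction on $l\le d+2$,
\[
|\nabla_\xi^l\mathsf E_y|\le C|\xi|^{-l}e^{-c(t-t')|\xi|^s}.
\]
So $\mathsf E_y\tilde\Delta_j$ has kernel $O(e^{-c2^{js}(t-t')}\Gamma_j)$. For
$j\ge0$, the block $v_j=\Delta_jv$ solves
\[
\partial_tv_j+\A(t,y,D)v_j
=\Delta_jF-[\Delta_j,\A]v+\big(\A(t,y,D)-\A(t,x,D)\big)v_j .
\]
By \eqref{ker}, the last term is at most $C|x-y|^\eta2^{js}\|v_j\|_\infty$. Apply
Duhamel's formula, evaluate at $x=y$, and use \eqref{comm}. This yields
\[
2^{j(s+\theta)}\|v_j(t)\|_\infty\le C\|v(1)\|_{\CC^{s+\theta}}
+C\sup_{[1,t]}\big(\|F\|_{\CC^\theta}+\|v\|_{\CC^{s+\theta-\eta}}\big).
\]
By interpolation,
\[
\sup_{[1,t]}\|v\|_{\CC^{s+\theta}}\le C\|v(1)\|_{\CC^{s+\theta}}
+C\sup_{[1,t]}\big(\|F\|_{\CC^\theta}+\|v\|_\infty\big).
\]
The equation and \eqref{map} give
$\|v(t)\|_\infty\le\|v(1)\|_\infty+\int_1^t(\|F\|_\infty+C\|v\|_{\CC^{s+\theta}})$.
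Gronwall's lemma now proves \eqref{loc}, and with it uniqueness. Existence
follows from the case $\A=|\xi|^s$ by the method of continuity along
$(1-\lambda)|\xi|^s+\lambda\A$.

For \eqref{int}, let $p=(s+\theta+d/2)/s$ and apply \eqref{loc} to $(t-1)^pv$,
whose forcing is $p(t-1)^{p-1}v$. Since
$\|v\|_{\CC^\theta}\le C\|v\|_{\CC^{s+\theta}}^{1-1/p}\|v\|_{\CC^{-d/2}}^{1/p}$,
we obtain
\[
\sup_I(t-1)^p\|v\|_{\CC^{s+\theta}}\le C\sup_I\|v\|_{\CC^{-d/2}} .
\]
Finally, $\|v\|_{\CC^{-d/2}}\le C\sup_y\|v\|_{L^2(B(y,1))}$ by the
Cauchy--Schwarz inequality.
\end{proof}

\end{document}
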